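\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bD}{{\bf D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Et}{E_{\mathbf t}}
\newcommand{\sm}{\mathsf m}
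\newcommand{\sn}{\mathsf n}

\begin{document}

\title[Non-uniqueness for a thermostatted Lorentz gas]{Non-uniqueness and generic uniqueness for the Vlasov equation of a Gaussian-thermostatted Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov equation for particles in a dispersing billiard, driven by an electric field and coupled by a Gaussian thermostat. Castorrini proved uniqueness and the mean-field limit as long as all particles are fast, and conjectured uniqueness for all bounded, compactly supported densities. We disprove this conjecture on every smooth table and for every nonzero field. For each $\beta<1$ there is a dense set of compactly supported $\cC^\beta$ densities with two solutions, both of which are limits of the particle system. In contrast, for a residual set of densities of finite energy, uniqueness and the mean-field limit hold for all times, with no condition on the field, the speeds or the horizon. We also show that hopping particles cause no loss of uniqueness, and we obtain a cut-off on the speeds which is optimal for circular obstacles.
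\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mean-field limit is usually proved in two steps. One shows that the empirical measures of a particle system accumulate on solutions of a Vlasov equation, and then that this equation has only one solution. For Lipschitz forces both steps go back to Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}. When the particles bounce on obstacles the second step is delicate, because the flow is singular along grazing trajectories.

We are concerned with the Lorentz gas in which many particles, driven by a constant field $E_0$, share one Gaussian thermostat. This model was investigated in \cite{BDLR}, and propagation of chaos for a version with random collisions was proved in \cite{BCELM}. The rigorous theory of the deterministic model is due to Castorrini \cite{Ca}. He reduced the kinetic equation to a fixed point problem for one scalar function of time, the \emph{history}. He then proved existence and convergence of the particle system along subsequences, for every density of finite energy.

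His uniqueness theorem requires a bounded density, with compact support or, in finite horizon, an exponential tail. It also requires all speeds to stay above $\sqrt{2|E_0|/\kappa_{\min}}$, where $\kappa_{\min}$ is the least curvature of the obstacles. Thus it applies only to weak fields and up to a finite time. The removal of this cut-off is the main problem posed in \cite{Ca}. It is conjectured in \cite[Remark 7.8]{Ca} that every bounded density with compact support has a unique solution, and the difficulty is attributed to slow particles hopping along an obstacle.

We settle the conjecture in the negative, and we prove what can be put in its place.
\begin{itemize}
\item[--] \emph{Non-uniqueness} (Theorem~\ref{thm:non}). If one obstacle is of class $\cC^5$, then for every field and every $\beta<1$ there are compactly supported $\cC^\beta$ densities with two solutions. Such densities are dense, and the mean-field limit fails for them.
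\item[--] \emph{Generic uniqueness} (Theorem~\ref{thm:gen}). On every table and for every field, a residual set of densities of finite energy has a unique solution for all times. For these data the mean-field limit holds for all times.
\item[--] \emph{A uniqueness criterion} (Theorem~\ref{thm:crit}). On a $\cC^4$ table, a solution from the classes of \cite{Ca} cannot branch before its support reaches a curve in the four-dimensional phase space. Hopping is allowed. The cut-off of \cite{Ca} can be lowered to $\sqrt{|E_0|/\kappa_{\min}}$, and this value is optimal for discs (Corollary~\ref{cor:cut}).
\end{itemize}

The curve in question consists of the states which are tangent to an obstacle, with a speed such that the field bends the trajectory exactly as much as the boundary is curved. Near such a state, the effective force pressing a particle against the obstacle is almost zero. Tiny oscillations of the history can therefore dominate it, and the particle behaves like a ball on a vibrating table. We arrange that, near time $h$, a packet of particles makes $k$ bounces, each of which expands perturbations by a factor of order $1/h$. The packet occupies a volume of order $h^{68}$, whatever the value of $k$. For large $k$, a packet of very small density thus amplifies any earlier change of the history. A sequence of packets accumulating at time zero produces a second solution from no perturbation at all.

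Several ingredients have precedents. Our framework, and the treatment of a single collision, come from \cite{Ca}. Chaos for the ball on a vibrating table is classical; see \cite{Hol,Mar}. Non-uniqueness for one trajectory at an infinitely degenerate contact is known from \cite{Tay,Sch,Bal}, but in our example every particle has a unique trajectory for each of the two histories, with finitely many transversal collisions during the construction. The closest construction we know is that of Huang, Wu and Xiong \cite{HWX} for the Vlasov--Poisson system. They also use a cascade of amplifying packets on shrinking time scales; there the amplification is produced by beams of unbounded velocities. Generic uniqueness goes back to Orlicz \cite{Orl}; see \cite{CP} for a bouncing particle and \cite{SR} for an abstract formulation. What has to be proved here is the density of the well-posed data, and smoothing the datum does not give it.

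We do not decide whether uniqueness holds for all Lipschitz or all smooth densities; see Section~\ref{sec:open}.

\medskip\noindent\textbf{Structure of the paper.}
The model and the results are presented in Sections~\ref{sec:model} and~\ref{sec:results}. Section~\ref{sec:flow} states the facts which we take from \cite{Ca} and sets up coordinates near an obstacle. The uniqueness criterion is proved in Section~\ref{sec:crit}, generic uniqueness in Section~\ref{sec:gen}, and non-uniqueness in Section~\ref{sec:non}. Section~\ref{sec:open} lists open problems.

\section{The model}\label{sec:model}

\subsection{Microscopic dynamics}
The table $\bD$ is the torus $\bR^2/\mathbb Z^2$ minus finitely many open convex obstacles. These have disjoint closures and $\cC^3$ boundaries with curvature $\kappa\ge\kappa_{\min}>0$. We write $n$ for the unit normal directed into $\bD$, and $z=(x,v)$ for a point of $\Omega:=\bD\times\bR^2$. Given $E_0\ne0$, the particles solve
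\begin{equation}\label{eq:micro}
\dot x_i=v_i,\qquad\dot v_i=E_0-\Bigl(\frac1N\sum_{l=1}^N\langle E_0,v_l\rangle\Bigr)v_i,\qquad\frac1N\sum_{i=1}^N|v_i|^2=1 .
\end{equation}
On $\partial\bD$ a velocity $v$ is replaced by $\cR_xv:=v-2\langle v,n(x)\rangle n(x)$. A configuration is \emph{admissible} on $[0,T]$ if it generates a motion on $[0,T]$ with finitely many collisions, none of them tangential. Almost every configuration is admissible \cite[Proposition 6.2]{Ca}. The empirical measure at time $t$ is denoted by $\delta_{N,t}$.

\subsection{The kinetic equation}
The limit equation is
\begin{equation}\label{eq:vlasov}
\partial_tf+\langle v,\nabla_xf\rangle+\operatorname{div}_v\Bigl(\Bigl(E_0-\frac{j(f)}{\int|v|^2f\,dz}\,v\Bigr)f\Bigr)=0,\qquad j(f):=\int_\Omega\langle E_0,v\rangle f\,dz .
\end{equation}
The boundary condition is that $f$ be \emph{symmetric}, meaning $f(x,v)=f(x,\cR_xv)$ for $x\in\partial\bD$. Initial data are taken in the complete metric space
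\[
\cX:=\Bigl\{f\ge0:\ \int_\Omega f\,dz=\int_\Omega|v|^2f\,dz=1\Bigr\},\qquad\|f\|:=\int_\Omega(1+|v|^2)|f|\,dz,
\]
and we put $\mu_0=f_0\,dz$.

\section{Definitions and results}\label{sec:results}

We use the notion of solution of \cite[Definition 3.1]{Ca}.

\begin{defn}
$\cW_T(\mu_0)$ is the set of families $\{\mu_t\}_{t\in[0,T]}$ of absolutely continuous probability measures, with kinetic energy bounded above and away from zero, such that:
\begin{enumerate}
\item[(i)] $t\mapsto\int\varphi\,d\mu_t$ is Borel for bounded continuous $\varphi$, and continuous if $\varphi$ is also symmetric;
\item[(ii)] \eqref{eq:vlasov} holds with initial datum $\mu_0$ when tested against symmetric functions in $\cC^1_c([0,T)\times\Omega)$.
\end{enumerate}
The datum $f_0$ is \emph{well posed on $[0,T]$} if $\cW_T(\mu_0)$ has exactly one element $\{\mu_t\}$ and, for every sequence of admissible configurations with $\delta_{N,0}\rightharpoonup\mu_0$, one has $\delta_{N,t}\rightharpoonup\mu_t$ for all $t\in[0,T]$. Here $\rightharpoonup$ denotes narrow convergence.
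\end{defn}

\begin{thm}[Non-uniqueness]\label{thm:non}
Suppose that one of the obstacles has a $\cC^5$ boundary, and let $\beta\in(0,1)$. The data $f_0$ with the following properties are dense in $\cX$.
\begin{enumerate}
\item[(1)] $f_0$ is symmetric, has compact support and belongs to $\cC^\beta(\Omega)$.
\item[(2)] There are two families $\{\mu^0_t\}_{t\ge0}$ and $\{\mu^1_t\}_{t\ge0}$ whose restrictions to $[0,T]$ are distinct elements of $\cW_T(\mu_0)$, for every $T>0$.
\item[(3)] There is $T_0>0$ such that, for each $i\in\{0,1\}$, some sequence of admissible configurations satisfies $\delta_{N,t}\rightharpoonup\mu^i_t$ for all $t\in[0,T_0]$.
\end{enumerate}
\end{thm}

Alternating between the two sequences in (3) gives empirical measures which converge at time $0$ and fail to converge at arbitrarily small positive times.

For a measurable function $\sm:\Omega\to[0,\infty]$ let $\cX_\sm:=\{f\in\cX:f\le\sm\}$, a closed subset of $\cX$.

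\begin{thm}[Generic uniqueness]\label{thm:gen}
The data which are well posed on $[0,T]$ for every $T>0$ form a dense $G_\delta$ subset of $\cX$. The same is true in $\cX_\sm$, provided that $\cX_{(1-\delta)\sm}\ne\emptyset$ for some $\delta\in(0,1)$.
\end{thm}

Taking for $\sm$ a multiple of the indicator function of $\{|v|\le L\}$, we see that the conjecture of \cite{Ca} is true generically within its own class of data.

For the last theorem we divide the \emph{grazing} states, those with $x\in\partial\bD$ and $\langle v,n(x)\rangle=0$, into three sets $\cG^+$, $\cG^0$ and $\cG^-$, according to the sign of
\[
\kappa(x)|v|^2+\langle E_0,n(x)\rangle .
\]
Following \cite{MS}, the states in $\cG^+$ are called diffractive and those in $\cG^-$ gliding. Hopping takes place near $\cG^-$. We call $\cG^0$ the set of \emph{inflection states}; it is one-dimensional. The data are those allowed in \cite{Ca}, without the lower cut-off:

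\smallskip\noindent
\textbf{(H)} Either $f_0$ is bounded with compact support, or $f_0\le C_0e^{-\alpha|v|}$ for some $C_0,\alpha>0$ and the table has finite horizon (every ray in the cover enters an obstacle).

\begin{thm}[Uniqueness criterion]\label{thm:crit}
Let $f_0\in\cX$ satisfy {\rm(H)} and let $\{\mu_t\}\in\cW_T(\mu_0)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\supp\mu_t$ is disjoint from $\cG^0\cup\cG^-$ for all $t\in[0,T)$;
\item[(b)] $\partial\bD$ is of class $\cC^4$ and $\supp\mu_t$ is disjoint from $\cG^0$ for all $t\in[0,T)$.
\end{enumerate}
Then $f_0$ is well posed on $[0,T]$.
\end{thm}

\begin{cor}[Optimal cut-off]\label{cor:cut}
Let $c_*:=\sqrt{|E_0|/\kappa_{\min}}$.
\begin{enumerate}
\item[(1)] If $f_0\in\cX$ satisfies {\rm(H)}, is supported in $\{|v|\ge c_0\}$, and $(1+c_0)e^{-|E_0|T}\ge1+c_*$, then $f_0$ is well posed on $[0,T]$.
\item[(2)] If the obstacles are discs and $c_0<c_*<1$, there is a datum as in Theorem~\ref{thm:non} supported in $\{|v|\ge c_0\}$.
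\end{enumerate}
\end{cor}

Part (1) contains the uniqueness and convergence statements of \cite[Theorems 3.5 and 3.6]{Ca}, which have $\sqrt2\,c_*$ in place of $c_*$.

\section{The billiard flow for a given history}\label{sec:flow}

\subsection{Known facts}
The set $\cA_T$ of \emph{histories} consists of the $|E_0|$-Lipschitz functions on $[0,T]$ which vanish at $0$. It is convex and compact in the uniform norm. For $A\in\cA_T$ consider the motion $\dot x=v$, $\dot v=E_0-\dot Av$ with specular reflection. We denote by $\Phi^t_A(z)$, $V^A_t(z)$ and $\Delta^A_t(z)$ the state, the velocity and the displacement in the cover at time $t$. Since $\bigl|\frac d{dt}|V|\bigr|\le|E_0|(1+|V|)$,
\begin{equation}\label{eq:speed}
e^{-|E_0|t}(1+|v|)\le1+|V^A_t(z)|\le e^{|E_0|t}(1+|v|).
\end{equation}
A \emph{contact} is a time at which the particle is on $\partial\bD$. It is \emph{transversal} if the state is not grazing. The set $\Reg_A$ consists of the points with finitely many contacts in $[0,T]$, all transversal and different from $0$ and $T$. We use the following results of \cite{Ca}.

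\begin{enumerate}
\item[(K1)] \cite[Lemma 4.3, Proposition 4.4]{Ca} Almost every point belongs to $\Reg_A$ and has no contact at a given time. The flow carries $f_0$ to the density $e^{2A(t)}f_0\circ(\Phi^t_A)^{-1}$. If $A_l\to A$ and $z_l\to z\in\Reg_A$, then eventually $z_l\in\Reg_{A_l}$, with the same number of contacts. The contact times and the displacements converge, and the velocities converge except at the contact times of $z$.

\item[(K2)] \cite[Lemma 4.6]{Ca} Put $w=e^Av$. The maps sending an initial point to the time, place and incoming $w$ of its first, second, \dots\ contact are injective and have disjoint images. They carry Lebesgue measure to the restriction of $e^{-A(t)}|\langle w,n\rangle|\,dt\,dr\,dw$ to these images, where $r$ is arclength on $\partial\bD$.

\item[(K3)] \cite[Lemmas 5.1 and 5.3, Propositions 5.4 and 5.7, Theorem 5.6]{Ca} For $f\in\cX$ let $\Sigma_T(f)$ be the set of $A\in\cA_T$ such that
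\begin{equation}\label{eq:fp}
A(t)=\int_\Omega\langle E_0,\Delta^A_t\rangle f\,dz\qquad(0\le t\le T).
\end{equation}
It is not empty, and $A\mapsto\{(\Phi^t_A)_\#(f\,dz)\}$ is a bijection from $\Sigma_T(f)$ to $\cW_T(f\,dz)$. Moreover, $\Sigma_T(f)$ is the set of fixed points of $\cS(\cdot,f):\cA_T\to\cA_T$, where
\[
\cS(A,f)(t):=\int_0^t\Bigl(\int_\Omega\langle E_0,V^A_\sigma\rangle f\,dz\Bigr)\Bigl(\int_\Omega|V^A_\sigma|^2f\,dz\Bigr)^{-1/2}d\sigma .
\]

\item[(K4)] \cite[Theorem 6.5, Remark 6.6]{Ca} For $f\in\cX$ there are admissible configurations with $\delta_{N,0}\rightharpoonup f\,dz$. For any such sequence, let $A_N\in\cA_T$ be the primitive of the friction coefficient in \eqref{eq:micro}. Every limit point of $A_N$ lies in $\Sigma_T(f)$. Along a subsequence with $A_N\to A$ one has $\delta_{N,t}\rightharpoonup(\Phi^t_A)_\#(f\,dz)$ for every $t$.

\item[(K5)] \cite[Proposition 8.21]{Ca} Suppose that the horizon is finite and $f_0\le C_0e^{-\alpha|v|}$. There are $W_0,C,h_0>0$ such that, for $A_0,A_1\in\cA_T$ and $t\le h\le h_0$,
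\[
\int_{|v|\ge W_0}|\Delta^{A_1}_t-\Delta^{A_0}_t|f_0\,dz\le Ch\sup_{[0,h]}|A_1-A_0| .
\]
\end{enumerate}

Fact (K5) is needed only for the second alternative in (H). By (K3) and (K4), $f_0$ is well posed on $[0,T]$ if and only if $\Sigma_T(f_0)$ is a single point. Displacements are additive, so solutions of \eqref{eq:fp} can be restarted at any time and concatenated. In particular every solution extends to all $t\ge0$.

\subsection{A change of time}
Given $A$, put $s(t):=\int_0^te^{-A}$ and $a(s(t)):=A(t)$. With primes for derivatives in $s$, the flights become
\begin{equation}\label{eq:flight}
x'=w,\qquad w'=e^{2a(s)}E_0 .
\end{equation}
This time is used in \cite[Section 8]{Ca} and underlies the Hamiltonian form of the thermostat in \cite{DM}. Equation \eqref{eq:flight} makes sense for any continuous $a$. Let $x^a(s;z)$ be its solution with reflections, lifted to the cover, with initial state $(x,w)=z$. Whenever this is defined for almost every $z$ with $f(z)>0$, we set
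\[
\cF(f,a)(s):=\int_\Omega\langle E_0,x^a(s;z)-x\rangle f(z)\,dz .
\]
Then \eqref{eq:fp} reads $a=\cF(f,a)$.

\begin{lem}\label{lem:time}
\begin{enumerate}
\item[(a)] Let $f\in\cX$, and let $a\in\cC^0([0,S])$ satisfy $a=\cF(f,a)$. Then $a$ comes from an element of $\Sigma_T(f)$, with $T=\int_0^Se^a$.
\item[(b)] Let $0\le f\le C_0e^{-\alpha|v|}$, and let $a$ come from a history. Then $\cF=\cF(f,a)$ has a Lipschitz derivative, $\cF(0)=0$, $\cF'(0)=j(f)$, and almost everywhere
\[
\cF''=|E_0|^2e^{2a}\int_\Omega f\,dz+\Pi(f,a),\qquad
\Pi(f,a)(s):=2\int_{\partial\bD}\int_{\langle w,n\rangle<0}\langle E_0,n\rangle\langle w,n\rangle^2f^\sharp\,dw\,dr .
\]
Here $f^\sharp(s,r,w)$ is the value of $f$ at the initial point of the trajectory with contact data $(s,r,w)$, and is zero if there is no such trajectory.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $a(0)=0$ and $a'=\int\langle E_0,w\rangle f\,dz$. Hence $\frac d{ds}\int|w|^2f\,dz=2e^{2a}a'$, so that $\int|w|^2f\,dz=e^{2a}$. The Cauchy--Schwarz inequality gives $|a'|\le|E_0|e^a$. Therefore $A(\int_0^se^a):=a(s)$ defines a history, and it solves \eqref{eq:fp}.

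(b) The function $\langle E_0,w\rangle$ has derivative $|E_0|^2e^{2a}$ on the flights, and it jumps by $2|\langle w,n\rangle|\langle E_0,n\rangle$ at each contact. Integrate against $f$ and apply (K2), whose measure is $|\langle w,n\rangle|\,ds\,dr\,dw$ in the new time. Since $|w|-|v|$ is bounded along trajectories, $f^\sharp\le Ce^{-\alpha|w|}$, and $\Pi(f,a)$ is bounded.
\end{proof}

We refer to $\Pi(f,a)$ as the \emph{pressure} of $f$.

\subsection{Coordinates near an obstacle}
Let $c(r)$ parametrise the boundary of an obstacle by arclength, with $\mathbf t:=dc/dr$ and $dn/dr=\kappa\mathbf t$. Put $E_n:=\langle E_0,n\rangle$ and $\Et:=\langle E_0,\mathbf t\rangle$, so that $dE_n/dr=\kappa\Et$. Near the obstacle write
\[
x=c(r)+y\,n(r),\qquad q=\langle w,n(r)\rangle,\qquad p=(1+\kappa y)\langle w,\mathbf t(r)\rangle,\qquad u=(r,p).
\]
These coordinates preserve volume. A reflection takes place at $y=0$ and changes only the sign of $q$. Between contacts, \eqref{eq:flight} becomes
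\begin{equation}\label{eq:local}
y'=q,\qquad q'=G(a,y,u),\qquad u'=F(a,y,u),
\end{equation}
where
\[
G=\frac{\kappa p^2}{(1+\kappa y)^3}+e^{2a}E_n,\qquad
F=\Bigl(\frac p{(1+\kappa y)^2},\ \frac{y\,p^2\,\partial_r\kappa}{(1+\kappa y)^3}+e^{2a}(1+\kappa y)\Et\Bigr).
\]
Thus $y$, $|q|$ and $u$ are Lipschitz in time, across the contacts as well. The sign of $G(0,0,u)$ distinguishes $\cG^+$, $\cG^0$ and $\cG^-$. If the boundary is $\cC^4$, then $F\in\cC^1$ and $G\in\cC^2$.

\begin{lem}[Variational equation]\label{lem:var}
Let the boundary be $\cC^4$. Consider solutions of \eqref{eq:local} with reflections, with $a+\lambda b$ in place of $a$ and with a starting state which is $\cC^1$ in $\lambda$. Suppose that they have finitely many transversal contacts $s_i$, with normal speeds $\nu_i:=|q(s_i)|$. Then $(\eta,\theta,\xi):=\partial_\lambda(y,q,u)$ satisfies
\begin{equation}\label{eq:var}
\eta'=\theta,\qquad\theta'=G_y\eta+G_u\xi+G_ab,\qquad\xi'=F_y\eta+F_u\xi+F_ab
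\end{equation}
between contacts. At $s_i$ one has
\begin{equation}\label{eq:jump}
\partial_\lambda s_i=\frac{\eta^-}{\nu_i},\qquad\eta^+=-\eta^-,\qquad\theta^+=-\theta^--\frac{2G}{\nu_i}\eta^-,\qquad\xi^+=\xi^- .
\end{equation}
For fixed $s$, the pair $(y,u)(s)$ is locally Lipschitz in $\lambda$. Its derivative is almost everywhere a one-sided value of $(\eta,\xi)$ at $s$.
\end{lem}

\begin{proof}
The contact times are $\cC^1$ in $\lambda$ by the implicit function theorem. Differentiating the relations $y^\pm=0$, $q^+=-q^-$ and $u^+=u^-$ at $s=s_i(\lambda)$ gives \eqref{eq:jump}. Near a value of $\lambda$ for which $s$ is a contact, $(y,u)(s)$ is a continuous selection of two $\cC^1$ functions, given by the incoming and the outgoing flight. This proves the last assertion.
\end{proof}

\section{Uniqueness away from the inflection states}\label{sec:crit}

We compare two functions $a_0,a_1$ on a short interval $[0,h]$, and write $\varepsilon:=\sup_{[0,h]}|a_1-a_0|$. The first lemma is a form of \cite[Lemma 7.3]{Ca}. We include the proof because we need it outside the regime in which it is stated there.

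\begin{lem}[One contact]\label{lem:one}
Given $L$, there are $h_0,C_1,C>0$ with the following property. Let $h\le h_0$, $|a_0|,|a_1|\le1$ and $|v|\le L$. Suppose that each of the two trajectories of $z$ has at most one contact in $[0,h]$. Let $\nu$ be the normal speed at the earlier contact, with $\nu:=1$ if there is none. If $\nu^2\ge C_1h\varepsilon$, then
\[
\sup_{s\le h}|x^{a_1}(s;z)-x^{a_0}(s;z)|\le Ch\varepsilon/\nu .
\]
\end{lem}

\begin{proof}
Until the first contact the two states differ by $O(h\varepsilon)$, and $\nu$ is bounded above. Suppose that the first contact is that of the $a_0$-trajectory, at time $s_1$. Along the other flight, the signed distance $y$ to the same obstacle satisfies
\[
0\le y(s_1)\le Ch\varepsilon,\qquad y'(s_1)\le-\nu+Ch\varepsilon,\qquad|y''|\le C .
\]
For $C_1$ large, $y'\le-\nu/2$ during a time $\nu/(4C)$, and this time exceeds $2Ch\varepsilon/\nu$. So the second trajectory has its contact within time $2Ch\varepsilon/\nu$, unless the interval ends first. In between, the positions differ by $O(h\varepsilon/\nu)$. The two contact times, contact points and incoming velocities differ by the same amount, and so do the outgoing velocities. There is no further contact, and the claim follows.
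\end{proof}

For hopping particles, each reflection in \eqref{eq:jump} carries the large coefficient $2G/\nu_i$. The next lemma shows that its effect is cancelled by the two adjacent flights.

\begin{lem}[Hopping]\label{lem:hop}
Let $\partial\bD$ be $\cC^4$, let $z_*\in\cG^-$ and let $M>0$. There are a neighbourhood $U$ of $z_*$ and $h_0,C>0$ with the following property. If $h\le h_0$, $a_i(0)=0$ and $\|a_i'\|_\infty+\|a_i''\|_\infty\le M$ for $i=0,1$, then
\[
\sup_{s\le h}|x^{a_1}(s;z)-x^{a_0}(s;z)|\le Ch\varepsilon\qquad\text{for every }z\in U\cap\mathring\Omega .
\]
\end{lem}

\begin{proof}
Let $b:=a_1-a_0$ and $a:=a_0+\lambda b$, with $\lambda\in[0,1]$. For $U$ and $h_0$ small, the function $\Gamma:=-G$ is Lipschitz along the trajectory and lies between two positive constants. Thus $y$ is strictly concave on each flight, and all contacts are transversal. As in the velocity lemma of \cite{Guo}, the quantity $q^2/2+\Gamma y$ is continuous, and its derivative $\Gamma'y$ is bounded by a multiple of the quantity itself. So the normal speeds of a given trajectory are bounded below, and it has finitely many contacts $s_1<\dots<s_m$. With $\tau_i:=s_{i+1}-s_i$, concavity gives
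\[
\nu_i\asymp\tau_i\asymp\nu_{i+1},\qquad s_1\le C\nu_1,\qquad h-s_m\le C\nu_m,\qquad y\le C\tau_i^2\ \text{ on }[s_i,s_{i+1}] .
\]

\emph{Step 1: the cancellation.} The function $-G(a(s),0,u(s))$ has a Lipschitz derivative, and it differs from $\Gamma(s)$ by $O(y)$. Hence, for $1<i<m$ and $s_i+\sigma\in[s_{i-1},s_{i+1}]$,
\[
\Gamma(s_i+\sigma)=\Gamma_i+\gamma_i\sigma+O(\nu_i^2),\qquad\Gamma_i:=\Gamma(s_i),\quad|\gamma_i|\le C .
\]
Integrating $y''=-\Gamma$ twice, from $s_i$ to $s_{i+1}$ and from $s_i$ to $s_{i-1}$, we get
\[
\frac{\nu_i}{\tau_i}=\frac{\Gamma_i}2+\frac{\gamma_i\tau_i}6+O(\nu_i^2),\qquad
\frac{\nu_i}{\tau_{i-1}}=\frac{\Gamma_i}2-\frac{\gamma_i\tau_{i-1}}6+O(\nu_i^2).
\]
Subtracting shows that $\tau_i-\tau_{i-1}=O(\nu_i^2)$. Adding then gives
\begin{equation}\label{eq:cancel}
\frac{2\Gamma_i}{\nu_i}-\frac2{\tau_i}-\frac2{\tau_{i-1}}=O(\tau_i).
\end{equation}

\emph{Step 2: the variation.} Consider the solution of \eqref{eq:var}--\eqref{eq:jump} with zero initial value. Let $I$ be the integral of $|\theta'|$ over all the flights in $[0,h]$, and $I_i$ the integral over $(s_i,s_{i+1})$. We claim that
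\begin{equation}\label{eq:etaI}
\sup|\eta|\le ChI .
\end{equation}
This is clear before the first contact. Put $\eta_i:=\eta(s_i^-)$ and $D_i:=(\eta_{i+1}-\eta_i)/\tau_i$. On $(s_i,s_{i+1})$ the function $\eta$ goes from $-\eta_i$ to $\eta_{i+1}$, so
\begin{equation}\label{eq:slope}
\theta=\frac{\eta_{i+1}+\eta_i}{\tau_i}+O(I_i)\qquad\text{on }(s_i,s_{i+1}).
\end{equation}
Insert this in the relation $\theta(s_i^+)+\theta(s_i^-)=2\Gamma_i\eta_i/\nu_i$. By \eqref{eq:cancel},
\[
|D_i-D_{i-1}|\le C\tau_i|\eta_i|+C(I_i+I_{i-1})\qquad(1<i<m).
\]
Since $|\eta_1|\le s_1I\le C\nu_1I$, we have $\theta(s_1^+)=O(I)$ and $D_1=O(I)$. Therefore
\[
\max|D_i|\le CI+Ch\max|\eta_i|,\qquad\max|\eta_i|\le hI+h\max|D_i| .
\]
For $h_0$ small this gives $\max|\eta_i|\le ChI$, and \eqref{eq:slope} gives \eqref{eq:etaI} on $[s_1,s_m]$. Finally, \eqref{eq:slope} and \eqref{eq:jump} show that $|\theta(s_m^+)|\le C(I+hI/\nu_m)$. Since $h-s_m\le C\nu_m$, \eqref{eq:etaI} also holds on $[s_m,h]$.

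By \eqref{eq:var}, both $\sup|\xi|$ and $I$ are at most $Ch(\sup|\eta|+\varepsilon)$. Together with \eqref{eq:etaI}, this yields $|\eta|+|\xi|\le Ch\varepsilon$ for $h_0$ small. Integration in $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $A_0$ be the history of $\{\mu_t\}$, and suppose that $A_1\in\Sigma_T(f_0)$ is different from $A_0$. Restart at the last time up to which they coincide. By (K1) and \eqref{eq:speed}, the new datum satisfies (H). It therefore suffices to prove that $A_0=A_1$ on some interval $[0,h]$ with $h>0$.

Let $K:=\supp\mu_0$ in the first case of (H), and $K:=\supp\mu_0\cap\{|v|\le W_0\}$ in the second. This set is compact. By Lemma~\ref{lem:time}(b), the functions $a_0,a_1$ have bounded first and second derivatives. We claim that each $z_*\in K$ has a neighbourhood $U$ such that, for small $h$,
\begin{equation}\label{eq:U}
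\int_U\sup_{s\le h}|x^{a_1}-x^{a_0}|\,dz\le Ch\varepsilon .
\end{equation}
If $z_*\in\cG^-$, we are in case (b) and this is Lemma~\ref{lem:hop}. Otherwise $z_*$ is an interior state, a non-grazing boundary state, or a point of $\cG^+$. For $U$ and $h$ small, one of the following then holds along the trajectories issued from $U$: $y$ stays positive, $|q|$ stays away from zero, or $G$ stays positive. In the last two cases $q$ remains positive after a contact. So there is always at most one contact. By (K2), for each of $a_0$ and $a_1$, the normal speed $\nu$ at this contact satisfies
\[
\int_{U\cap\{\text{contact in }[0,h]\}}\frac{dz}\nu\le Ch,\qquad\operatorname{Leb}\bigl(U\cap\{\nu^2<C_1h\varepsilon\}\bigr)\le Ch^2\varepsilon .
\]
On the two exceptional sets we use $|x^{a_1}-x^{a_0}|\le Ch$, and elsewhere Lemma~\ref{lem:one}. This proves \eqref{eq:U}. By compactness, \eqref{eq:U} holds with $K$ in place of $U$.

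Now let $h$ denote a small interval of the original time, and put $\bar\varepsilon:=\sup_{[0,h]}|A_1-A_0|$. The two changes of time differ by $O(h\bar\varepsilon)$ on $[0,h]$. Since the $A_i$ are Lipschitz, $|a_1-a_0|\le C\bar\varepsilon$ on the intersection of the two corresponding $s$-intervals. The speeds are bounded for $z\in K$, so \eqref{eq:U} gives
\[
\int_K|\Delta^{A_1}_t-\Delta^{A_0}_t|\,dz\le Ch\bar\varepsilon\qquad(t\le h).
\]
Using the boundedness of $f_0$, together with (K5) in the second case of (H), we deduce from \eqref{eq:fp} that $\bar\varepsilon\le Ch\bar\varepsilon$. Thus $\bar\varepsilon=0$ for small $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}(1)]
States in $\cG^0\cup\cG^-$ have speed at most $c_*$. For $t<T$, \eqref{eq:speed} shows that $|v|\ge(1+c_0)e^{-|E_0|t}-1>c_*$ on $\supp\mu_t$. Apply Theorem~\ref{thm:crit}(a).
\end{proof}

\section{Generic uniqueness}\label{sec:gen}

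By (K1), \eqref{eq:speed} and dominated convergence, the map $\cS:\cA_T\times\cX\to\cA_T$ is continuous. Note that the energy in its denominator is positive, because the transported measure is absolutely continuous.

To obtain a well-posed datum, we remove the particles which come close to grazing. Which particles these are depends on the solution, so the datum and the solution have to be found together.

\begin{lem}\label{lem:dense}
Let $f\in\cX$ and $T,\delta>0$. There is a bounded $g\in\cX$ with compact support which is well posed on $[0,T]$ and satisfies $g\le(1+\delta)f$. In particular $\|g-f\|\le4\delta$.
\end{lem}

\begin{proof}
By (K1), the set $\mathcal O:=\{(A,z):z\in\Reg_A\}$ is open in $\cA_T\times\Omega$. Choose continuous functions $\psi_l\ge0$, with compact support in $\mathcal O$, which increase to $1$ on $\mathcal O$. Put $g^A_l:=\psi_l(A,\cdot)\min(f,l)$. The map $A\mapsto g^A_l$ is continuous in the norm $\|\cdot\|$, and $\|f-g^A_l\|$ decreases to zero for each $A$. By Dini's theorem this convergence is uniform on $\cA_T$.

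Let $m_\pm$ and $e_\pm$ be the mass and the energy of $f$ on $\{\pm(|v|-1)>0\}$. Since $f\in\cX$, we have $0<e_-<m_-$ and $0<m_+<e_+$, so $m_-e_+-m_+e_->0$. Hence, for large $l$, we can multiply $g^A_l$ by one constant on $\{|v|<1\}$ and by another on $\{|v|>1\}$ so as to obtain an element $g^A\in\cX$. The two constants are continuous in $A$ and tend to $1$ uniformly as $l\to\infty$. Fix $l$ so large that $g^A\le(1+\delta)f$ for all $A$.

By Schauder's theorem, $A\mapsto\cS(A,g^A)$ has a fixed point $A\in\cA_T$. Put $g:=g^A$. Then $A\in\Sigma_T(g)$, and $\supp g$ is a compact subset of $\Reg_A$.

Let $\{\mu_t\}$ be the corresponding solution. A point of $\supp\mu_t$ is a limit of states $\Phi^t_A(z_l)$ with $z_l\to z\in\supp g$. The velocities are uniformly Lipschitz between contacts, so by (K1) this limit is the state of the trajectory of $z$ at time $t^-$ or $t^+$. In particular it is not grazing. By Theorem~\ref{thm:crit}(a), $g$ is well posed on $[0,T]$. Finally $\|g-f\|=2\|(g-f)_+\|\le4\delta$.
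\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The first assertion is the case $\sm\equiv\infty$ of the second. Fix $T$. Since $\cS$ is continuous and $\cA_T$ is compact, the function $f\mapsto\operatorname{diam}\Sigma_T(f)$ is upper semicontinuous. Its zero set in $\cX_\sm$ is therefore a $G_\delta$.

This zero set is dense. Indeed, by taking convex combinations with an element of $\cX_{(1-\delta)\sm}$, we see that the union of the sets $\cX_{(1-\delta')\sm}$, $0<\delta'<1$, is dense in $\cX_\sm$. Lemma~\ref{lem:dense} approximates each element of this union by well-posed data lying in $\cX_\sm$.

Now intersect over $T\in\mathbb N$ and apply Baire's theorem. Since solutions can be extended, uniqueness on $[0,T]$ implies uniqueness on every shorter interval.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

The set $\cX\cap\cC^\infty_c(\mathring\Omega)$ is dense in $\cX$. We fix an element $\hat f$ of it and construct data close to $\hat f$. Put $j:=j(\hat f)$; the Cauchy--Schwarz inequality is strict here, so $|j|<|E_0|$. We work in the time $s$, near the $\cC^5$ obstacle.

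\smallskip
\emph{Outline of the proof.} We first prescribe a function $\bar a$ which makes the force $G$ oscillate in a sequence of short windows. We then construct one packet of particles for each window and compute its response to a change of $\bar a$. Next we add two beams, whose pressure makes $\bar a$ an exact solution. A second solution is finally obtained by a contraction argument.

\smallskip
\emph{Notational conventions.} Fix an even integer $k$ with $(1-\beta)k\ge91$, and put $d:=k+18$. Two more parameters, $\rho\in(0,\frac14]$ and $S>0$, are chosen in this order: $\rho$ is small, and $S$ is small depending on $\rho$. We set
\[
h_m:=\rho^mS\qquad(m\ge1),
\]
and write $h=h_m$ when $m$ is fixed. The constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, may depend on the table, $E_0$, $\hat f$, $k$ and some fixed cut-off functions. They do not depend on $\rho$, $S$ or $m$. A constant $C_\rho$ may also depend on $\rho$.

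\subsection{The reference history}
The set $\{E_n<0\}$ is an arc $(r_-,r_+)$ of the boundary, and $\Et(r_\pm)=\pm|E_0|$. On this arc put
\begin{equation}\label{eq:jr}
\mathsf p(r):=\sqrt{-E_n/\kappa},\qquad
\mathsf j(r):=\frac{\Et}{\mathsf p}-\partial_r\mathsf p=\frac1{\mathsf p}\Bigl(\frac32\Et-\frac{E_n\,\partial_r\kappa}{2\kappa^2}\Bigr).
\end{equation}
Since $\mathsf j(r)\to\pm\infty$ as $r\to r_\pm$, there is $r_*$ with $\mathsf j(r_*)=j$. Let $u_*:=(r_*,\mathsf p(r_*))$ and $E_*:=E_n(r_*)<0$. The state $z_*$ with $y=q=0$ and $u=u_*$ belongs to $\cG^0$.

Choose a smooth $\chi:\bR\to[0,1]$, supported in $(\frac34-k,\frac14)$ and equal to $1$ on $[\frac78-k,\frac18]$. The functions $\chi_m(s):=\chi((s-h_m)/h_m^2)$ are supported in the disjoint intervals $(h_m/2,2h_m)$. Define
\begin{equation}\label{eq:g}
\begin{gathered}
g:=g_++\sum_{m\ge1}g_m,\qquad g_+(s):=s^7\Bigl(1-\sum_{m\ge1}\chi_m(s)\Bigr),\\
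g_m(s):=-2h_m^{14}\chi_m(s)+\frac d{ds}\Bigl(h_m^{17}\chi_m(s)\sin\frac s{h_m^4}\Bigr).
\end{gathered}
\end{equation}
On $\supp\chi_m$ the derivatives of $g$ up to order three are $O(h_m)$. Hence $g\in\cC^3([0,3S])$, with norm $O(S)$, and $g(0)=g'(0)=0$.

Let $\bar u=(r,p)$ and $\bar a$ be defined on $[0,3S]$ by
\[
\bar a=\frac12\log\frac{\kappa(r)p^2-g}{-E_n(r)},\qquad r'=p,\qquad p'=e^{2\bar a}\Et(r),\qquad\bar u(0)=u_* .
\]
Substituting the first relation in the third gives an ordinary differential equation for $\bar u$ with $\cC^3$ coefficients. It follows that
\begin{equation}\label{eq:ref}
\begin{gathered}
\bar u'=F(\bar a,0,\bar u),\qquad G(\bar a,0,\bar u)=g,\\
\|\bar a\|_{\cC^3}\le C,\qquad\bar a(0)=0,\qquad\bar a'(0)=\mathsf j(r_*)=j .
\end{gathered}
\end{equation}
Since $|j|<|E_0|$, the function $\bar a$ comes from a history when $S$ is small. All the perturbations of $\bar a$ which we consider lie in the convex set
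\[
\cT:=\{a\in\cC^0([0,S]):\ |a(s)-\bar a(s)|\le s^d\}.
\]

\subsection{Geometry of the bouncing particles}
Fix $m$ and put $s_0:=h+(\frac78-k)h^2$. For $\varkappa>0$ let $\cB(\varkappa)$ be the box of states $\zeta=(y,q,u)$ such that
\[
|y-\tfrac7{64}h^{18}|\le\varkappa h^{19},\qquad|q+\tfrac34h^{16}|\le\varkappa h^{17},\qquad|u-\bar u(s_0)|_\infty\le\varkappa h^{16}.
\]
For fixed $\varkappa$ its volume is comparable to $h^{68}$.

\begin{lem}\label{lem:itin}
Let $a\in\cT$. A trajectory whose state at time $s_0$ lies in $\cB(2)$ is defined on $[0,S]$, stays within distance $O(S)$ of $z_*$, and satisfies $y+|q|\ge ch^{18}$. It has exactly $k$ contacts $s_1<\dots<s_k$. With $\phi_i:=s_i/h^4$, they satisfy
\begin{equation}\label{eq:itin}
s_i=h+(i-k)h^2+O(h^3),\qquad\nu_i=h^{16}(1+O(h)),\qquad\frac{2G}{\nu_i}=\frac{2\cos\phi_i+O(h)}{h^3}.
\end{equation}
\end{lem}

\begin{proof}
As long as the trajectory is defined, it stays within $O(S)$ of $z_*$, because $y$, $|q|$ and $u$ are Lipschitz. Let $y^*(s)$ be the maximum of $y$ between $s_0$ and $s$. Comparing $u$ with $\bar u$ by Gr\"onwall's lemma, and using \eqref{eq:ref}, we obtain
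\begin{equation}\label{eq:e}
e(s):=G(a,y,u)-g(s)=O\bigl(\max(s,h)^{16}+y^*(s)\bigr).
\end{equation}

\emph{The $k$ bounces.} On $[s_0,h+h^2/8]$ we have $g=-2h^{14}+h^{13}\cos(s/h^4)$, and $e=O(h^{16})$ as long as $y^*\le h^{18}$. On a flight starting at a time $s'$ in this interval,
\[
q(s)=q(s')-2h^{14}(s-s')+O(h^{17}).
\]
In the variables $\sigma=(s-h)/h^2$ and $Y=y/h^{18}$, the flight is therefore $O(h)$-close in $\cC^1$ to the parabola with second derivative $-2$ and the same initial data. At $s_0$ these data are $O(h)$-close to those of $(\sigma+k)(1-k-\sigma)$. The parabolas with endpoints at consecutive integers have height $\frac14$ and meet the axis with slopes $\pm1$. By induction on the flights, $y^*\le h^{18}$, and there are $k$ contacts, at $\sigma=i-k+O(h)$, with normal speeds $h^{16}(1+O(h))$. This proves \eqref{eq:itin}, and also the bound $y+|q|\ge ch^{18}$ on $[s_0,s_k]$.

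\emph{After the last bounce.} Put $P(s):=h^{16}+\int_{s_k}^sg_+$, which is nondecreasing. If $s\ge2h$, the supports of the functions $\chi_l$ cover a part of $[3s/4,s]$ of length $O(s^2)$, so $P(s)\ge cs^8$. In particular $\max(s,h)^{16}\le CP(s)$ for all $s\ge s_k$.

From \eqref{eq:g} we get $|\int_{s_k}^sg_m|\le(\frac12+Ch)h^{16}$. The functions $g_l$ with $l>m$ vanish after $s_k$. Those with $l<m$ vanish before $2h$, and their total integral up to time $s\ge2h$ is $O(s^{16})=O(S^8P(s))$. Until a new contact occurs, \eqref{eq:e} thus gives
\[
|q(s)-P(s)|\le(\tfrac12+CS)P(s)+CSy^*(s),\qquad y^*(s)\le h^{18}+S\sup_{[s_k,s]}|q| .
\]
Since $P$ is nondecreasing, these inequalities imply first that $\sup_{[s_k,s]}|q|\le2P(s)$, and then that $q\ge P/4$. Hence there is no new contact.

\emph{Before the first bounce.} The same argument applies backwards in time, to $-q$ and $P(s):=h^{16}+\int_s^{s_1}g_+$. The functions $g_l$ with $l<m$ now play no role. Those with $l>m$ contribute at most $C\rho^{16}h^{16}$, which is less than $h^{16}/8$ for small $\rho$. We obtain $-q\ge P/4$ on $[0,s_1)$.
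\end{proof}

\subsection{Linearised dynamics}
Put $\|b\|_m:=\sup_{[0,h+h^2]}|b|$, and define
\[
\Lambda_0:=1,\qquad\Lambda_i:=\prod_{l=1}^i(-2\cos\phi_l).
\]
By \eqref{eq:jump} and \eqref{eq:itin}, the variation of the $i$-th phase is
\begin{equation}\label{eq:phase}
\partial_\lambda\phi_i=h^{-20}(1+O(h))\,\eta(s_i^-).
\end{equation}

\begin{lem}\label{lem:lin}
Consider a solution of \eqref{eq:var}--\eqref{eq:jump} along a trajectory as in Lemma~\ref{lem:itin}.
\begin{enumerate}
\item[(a)] If $b=0$, the values of $h^{-2}|\eta|+|\theta|+|\xi|$ at any two times between $s_0$ and $s_k^+$ differ by a factor of at most $Ch^{-k}$.
\item[(b)] Let $\sn:=h^{-2}|\eta(s_0)|+h^{-1}|\theta(s_0)|+|\xi(s_0)|+\|b\|_m$. For $1\le i\le k$ one has $|\eta|\le Ch^{3-i}\sn$ and $|\theta|+|\xi|\le Ch^{1-i}\sn$ on $[s_0,s_i)$, and
\begin{align}
\eta(s_i^-)&=h^{1-i}\Lambda_{i-1}\,\eta(s_0)+O(h^{4-i}\sn),\label{eq:eta}\\
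\theta(s_i^+)&=h^{-2-i}\Lambda_i\,\eta(s_0)+O(h^{1-i}\sn).\label{eq:theta}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
(a) A flight lasts $O(h^2)$, so it changes this norm by a bounded factor. By \eqref{eq:itin}, a reflection changes it by a factor of at most $C/h$. Both statements hold in either direction of time.

(b) On $[s_0,s_1)$ all the components are $O(\sn)$ by Gr\"onwall's lemma. Hence $\theta=O(h\sn)$ and $\eta=\eta(s_0)+O(h^3\sn)$ there. This gives the bounds and \eqref{eq:eta} for $i=1$.

Assume the bounds and \eqref{eq:eta} for some $i$. By \eqref{eq:jump} and \eqref{eq:itin},
\[
\theta(s_i^+)=-2h^{-3}\cos\phi_i\;\eta(s_i^-)+O(h^{1-i}\sn),
\]
which gives \eqref{eq:theta}. If $i<k$, all the components are $O(h^{-i}\sn)$ on the next flight, whose duration is $h^2+O(h^3)$. On this flight $\theta=\theta(s_i^+)+O(h^{2-i}\sn)$ and $\eta=O(h^{2-i}\sn)$. Consequently
\[
\eta(s_{i+1}^-)=h^2\theta(s_i^+)+O(h^{3-i}\sn),
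\]
which is \eqref{eq:eta} for $i+1$.
\end{proof}

\subsection{The packets}
We keep only the particles for which every bounce is expanding, with the same sign. Let $\psi:\bR\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Let $\psi_m$ take values in $[0,1]$, be supported in $\cB(1)$, be equal to $1$ on $\cB(\frac12)$, and have Lipschitz constant $O(h^{-19})$. Set
\[
\Theta_m:=\psi_m(\zeta)\prod_{i=1}^k\psi(\cos\phi_i(\zeta)),
\]
where the phases are computed with $a=\bar a$.

We regard $\Theta_m$ as a function of the initial point $z$, by following the $\bar a$-trajectory through $\zeta$ back to time $0$. By Lemma~\ref{lem:itin} this is a free flight. So the change of variables preserves volume and is uniformly bi-Lipschitz, and the support of $\Theta_m$ is a compact subset of $\mathring\Omega$. We may also regard $\Theta_m$ as a function of the data $(s_i,\nu_i,u(s_i))$ of the $i$-th contact. In each case it is extended by zero.

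\begin{lem}\label{lem:packet}
We have $\int\Theta_m\,dz\ge ch^{68}$. Both as a function of $z$ and as a function of the data of any one contact, $\Theta_m$ has Lipschitz constant $O(h^{-k-20})$.
\end{lem}

\begin{proof}
Fix $q$ and $u$, and let $y$ range over its interval in $\cB(\frac12)$, which has length $h^{19}$. By \eqref{eq:phase} and \eqref{eq:eta}, applied with $\eta(s_0)=1$ and $\sn=h^{-2}$,
\[
\partial_y\phi_i=h^{-19-i}(\Lambda_{i-1}+O(h)).
\]
Call a subinterval \emph{of level $i$} if $\cos\phi_l\ge\frac34$ on it for all $l\le i$. On an interval of level $i-1$ we have $1\le|\Lambda_{i-1}|\le2^k$, so $\phi_i$ is monotone and $|\partial_y\phi_i|\asymp h^{-19-i}$. If this interval has length at least $ch^{18+i}$, then $\phi_i$ sweeps out at least $c'/h$ periods. It therefore contains at least $c''/h$ disjoint intervals of level $i$, each of length at least $c''h^{19+i}$. After $k$ steps we have at least $ch^{-k}$ disjoint intervals of length at least $ch^{19+k}$ on which $\Theta_m=1$. Integration in $q$ and $u$ gives the first claim.

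For a unit variation of $\zeta$, the norm in Lemma~\ref{lem:lin}(a) is $O(h^{-2})$ at time $s_0$. A variation $(\delta s,\delta\nu,\delta u)$ of the data of the $i$-th contact corresponds to
\[
(\eta,\theta,\xi)(s_i^-)=(\nu_i\,\delta s,\ -\delta\nu-G\,\delta s,\ \delta u-F\,\delta s).
\]
This linear map is invertible, and the norm of the right-hand side is $O(1)$ for a unit variation. Trajectories are reversible, so the data of the $i$-th contact are coordinates on the interior of $\cB(2)$, and $\Theta_m$ has compact support in their range.

In both cases Lemma~\ref{lem:lin}(a) gives $\eta=O(h^{-k})$ at every contact, and the variation of $\zeta$ is $O(h^{-k})$. By \eqref{eq:phase}, the phases vary by $O(h^{-k-20})$, while $\psi_m$ varies by $O(h^{-k-19})$.
\end{proof}

We now describe the perturbation which the packets are to reproduce. For $\gamma\in\{d,d+\frac12\}$ put
\[
B_\gamma(s):=\sum_{m\ge1}h_m^\gamma(s-h_m)_+,\qquad B:=B_d,\qquad\widetilde B:=B_{d+1/2}.
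\]
These functions are increasing on $[0,S]$, and
\begin{equation}\label{eq:B}
c\rho^\gamma s^{\gamma+1}\le B_\gamma(s)\le2s^{\gamma+1},\qquad\|B_\gamma\|_m\le4\rho^\gamma h_m^{\gamma+1}.
\end{equation}
For the lower bound, keep the term with $\rho s/2<h_m\le s/2$. For the last bound, the terms with index larger than $m$ contribute at most $3\rho^\gamma h^{\gamma+1}$, and the $m$-th term contributes $h^{\gamma+2}\le\rho^\gamma h^{\gamma+1}$.

\begin{lem}[Response of a packet]\label{lem:resp}
Let $z\in\supp\Theta_m$ and $a\in\cT$. The $a$-trajectory of $z$ is as in Lemma~\ref{lem:itin}. For $b\in\cC^0([0,S])$, the variation of $\langle E_0,x^a(s;z)\rangle$ in the direction $b$ equals
\begin{equation}\label{eq:resp}
\ell(z,a,b)\,(s-h)_++O\Bigl(h^{-k}\|b\|_m\,s^2\,\mathbf 1_{\{s\ge h/2\}}+s\sup_{[0,s]}|b|\Bigr),
\end{equation}
where $\ell$ does not depend on $s$, and
\begin{equation}\label{eq:ell}
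|\ell(z,a,b)|\le Ch^{-k}\|b\|_m,\qquad\ell(z,a,B)\ge c\rho^dh^{d+1-k}.
\end{equation}
\end{lem}

\begin{proof}
At time $s_0$, the free flights of $z$ for $a$ and for $\bar a$ differ by $O(h^d)$. So the state of the first one lies in $\cB(2)$. By Lemma~\ref{lem:itin} this flight has no contact before $s_0$, and it is therefore the true trajectory.

The variation vanishes at time $0$. On $[0,s_0]$ all its components are $O(h\|b\|_m)$, and $G_a=2e^{2a}E_n=2E_*+O(h)$. Hence
\begin{equation}\label{eq:input}
\eta(s_0)=2E_*\int_0^{s_0}(s_0-s)\,b(s)\,ds+O(h^3\|b\|_m),\qquad\sn\le C\|b\|_m .
\end{equation}
By \eqref{eq:phase} and Lemma~\ref{lem:lin}(b), the phases vary by $O(h^{-17-k}\|b\|_m)$. Apply this along the segment from $\bar a$ to $a$, with $b=a-\bar a$, for which $\|b\|_m=O(h^{k+18})$. The phases for $a$ and for $\bar a$ differ by $O(h)$, so $\cos\phi_i\ge\frac14$ for every $a\in\cT$. Since $k$ is even, $\Lambda_k\ge2^{-k}$.

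Define $\ell:=E_*\theta(s_k^+)$. By \eqref{eq:theta} and \eqref{eq:input},
\[
\ell=2E_*^2\Lambda_kh^{-k-2}\int_0^{s_0}(s_0-s)\,b(s)\,ds+O(h^{1-k}\|b\|_m).
\]
This gives the first bound in \eqref{eq:ell}. For $b=B$, we have $B(s)\ge\rho^dh^d(s-h/4)_+$ and $s_0\ge h/2$, so the integral is at least $c\rho^dh^{d+3}$. By \eqref{eq:B}, the error term is $O(\rho^dh^{d+2-k})$. This gives the second bound.

It remains to prove \eqref{eq:resp}. Put $R:=h^{-k}\|b\|_m$ and $b^*(s):=\sup_{[0,s]}|b|$. The variation to be computed is
\[
E_n(r)\,\eta+(1+\kappa y)\Et(r)\,\xi_r,
\]
where $\xi_r$ is the first component of $\xi$. Since $\xi$ has no jumps, \eqref{eq:var} gives
\begin{equation}\label{eq:xi}
|\xi(s)|\le C\int_0^s(|\eta|+|b|).
\end{equation}
For $s\le s_0$, Gr\"onwall's lemma gives $|\eta|+|\xi|\le Csb^*(s)$. For $s_0\le s\le s_k$, Lemma~\ref{lem:lin}(b) gives $\eta=O(h^3R)$, and $\ell(s-h)_+=O(h^3R)$ as well. Together with \eqref{eq:xi}, this proves \eqref{eq:resp} for $s\le s_k$.

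For $s\ge s_k$ there are no more contacts, and all the components are $O(R+b^*(s))$. Thus $\theta=\theta(s_k^+)+O(sR+sb^*(s))$. Since $s_k=h+O(h^3)$,
\[
\eta=\theta(s_k^+)(s-h)_++O(s^2R+s^2b^*(s)).
\]
By \eqref{eq:xi}, $\xi=O(s^2R+sb^*(s))$. Finally $E_n(r)=E_*+O(s)$, and \eqref{eq:resp} follows.
\end{proof}

By \eqref{eq:B}, the segment from $\bar a$ to $\bar a+B$ lies in $\cT$. We define the $m$-th \emph{packet} $f_m$ to be the positive multiple of $\Theta_m$ such that
\begin{equation}\label{eq:norm}
\int_0^1\int_\Omega\ell(z,\bar a+\lambda B,B)\,f_m(z)\,dz\,d\lambda=h_m^d .
\end{equation}
By \eqref{eq:ell}, its mass $M_m$ satisfies
\begin{equation}\label{eq:mass}
M_m\le C\rho^{-d}h_m^{k-1}.
\end{equation}
By Lemma~\ref{lem:packet}, $f_m\le C_\rho h^{k-69}$, and the Lipschitz constant of $f_m$ is at most $C_\rho h^{k-69}h^{-k-20}$. Interpolation and the choice of $k$ give
\[
\|f_m\|_{\cC^\beta}\le C_\rho h^{k-69-\beta(k+20)}\le C_\rho h^2 .
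\]
The same bound holds for $f_m$ as a function of the data of each contact. The pressure is a sum of $k$ integrals of these functions against $2E_n(r)\nu^2\,d\nu\,du$, over a bounded set. For $S$ small we conclude that
\begin{equation}\label{eq:holder}
\|f_m\|_{\cC^\beta}+\|\Pi(f_m,\bar a)\|_{\cC^\beta}\le h_m,\qquad\sum_mM_m\le S .
\end{equation}
The pressure of $f_m$ is supported in $\supp\chi_m$, and we extend it by zero beyond $S$.

\subsection{The initial datum}\label{subsec:datum}
The datum consists of the packets, two beams and a background.

\emph{The beams.} Let $r^\pm$ be the points of the obstacle at which $n=\pm E_0/|E_0|$. Fix smooth functions $\omega_\pm(r,w)\ge0$, supported in small neighbourhoods of $(r^\pm,-n(r^\pm))$, such that
\[
2\iint E_n(r)\langle w,n(r)\rangle^2\omega_\pm(r,w)\,dw\,dr=\pm1 .
\]
Let $a$ be continuous on $[0,3S]$ with $|a|\le1$, and let $\varphi\ge0$ be bounded and supported in $[0,2S]$. The \emph{beam with profile $\varphi$} is the density which equals $\varphi(s)\omega_\pm(r,w)$ at the initial point of the $a$-flight reaching $(c(r),w)$ at time $s$, and which vanishes elsewhere.

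These flights are almost normal to the obstacle. Hence, for small $S$, the map from $(s,r,w)$, $0\le s<3S$, to the initial point is a $\cC^1$ diffeomorphism onto a relatively open subset of $\Omega$. The beam has mass $O(S\sup\varphi)$ and pressure $\pm\varphi$ on $[0,S]$. It belongs to $\cC^\beta(\Omega)$ if $\varphi\in\cC^\beta([0,3S])$. To make it symmetric, we add the Lipschitz function $\varphi(0)\,\omega_\pm(r,\cR_{c(r)}w)(1-y/S)_+$. This has mass $O(S\sup\varphi)$, and its particles have no contact in $(0,S]$.

By \eqref{eq:ref} and \eqref{eq:holder}, the function
\[
\Pi_0:=\bar a''-|E_0|^2e^{2\bar a}-\sum_m\Pi(f_m,\bar a)
\]
belongs to $\cC^\beta([0,3S])$, and $|\Pi_0|\le C_2$ for a constant $C_2$ independent of $\rho$ and $S$. We take the two beams associated with $\bar a$ and with the profiles
\[
\varphi_+:=(C_2+\Pi_0)\min\{1,(2-s/S)_+\},\qquad\varphi_-:=C_2\min\{1,(2-s/S)_+\}.
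\]
Their total pressure on $[0,S]$ is $\Pi_0$.

\emph{The background.} The packets and the beams have total mass, current and energy $O(S)$. The background is $c_1$ times the image of $\hat f\,dz$ under the map $v\mapsto c_2v+c_3E_0$. Its mass, current and energy are
\[
c_1,\qquad c_1(c_2j+c_3|E_0|^2),\qquad c_1(c_2^2+2c_2c_3j+c_3^2|E_0|^2).
\]
The Jacobian of these three functions at $(1,1,0)$ is $2(j^2-|E_0|^2)\ne0$. So we can choose $(c_1,c_2,c_3)=(1,1,0)+O(S)$ in such a way that the sum $f_0$ of the packets, the beams and the background satisfies
\[
f_0\in\cX,\qquad j(f_0)=j .
\]
For small $S$, the particles of the background have no contact in $[0,S]$.

The density $f_0$ has compact support and belongs to $\cC^\beta(\Omega)$, by \eqref{eq:holder}. It is symmetric, because the packets and the background vanish on $\partial\Omega$. Moreover $\|f_0-\hat f\|\to0$ as $S\to0$. By Lemma~\ref{lem:time}(b), the functions $\cF(f_0,\bar a)$ and $\bar a$ have the same second derivative on $[0,S]$, and the same value and derivative at $0$. Therefore
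\begin{equation}\label{eq:first}
\cF(f_0,\bar a)=\bar a\qquad\text{on }[0,S].
\end{equation}

\subsection{The second solution}
For $b\in\cC^0([0,S])$ put $\|b\|_*:=\sup_{0<s\le S}|b(s)|/\widetilde B(s)$. The ball $\{\|b\|_*\le1\}$ is complete, and by \eqref{eq:B} we have $\bar a+B+b\in\cT$ for every $b$ in it. On this ball consider the map
\[
\Psi(b):=\cF(f_0,\bar a+B+b)-\bar a-B .
\]

\begin{lem}\label{lem:contr}
If $\rho$ and then $S$ are small enough, $\|\Psi(0)\|_*\le\frac12$ and $\|\Psi(b_1)-\Psi(b_0)\|_*\le\frac12\|b_1-b_0\|_*$.
\end{lem}

\begin{proof}
Let $f_{\rm reg}$ be the sum of the beams and the background. For $a\in\cT$, each of its particles has at most one contact in $[0,S]$, with normal speed at least $\frac12$. By Lemma~\ref{lem:one}, for $a_0,a_1\in\cT$,
\begin{equation}\label{eq:reg}
|\cF(f_{\rm reg},a_1)-\cF(f_{\rm reg},a_0)|(s)\le Cs\sup_{[0,s]}|a_1-a_0| .
\end{equation}
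By \eqref{eq:mass} and \eqref{eq:B},
\begin{equation}\label{eq:gain}
M_mh_m^{-k}\|B\|_m\le Ch_m^d,\qquad M_mh_m^{-k}\|\widetilde B\|_m\le C\rho^{1/2}h_m^{d+1/2}.
\end{equation}

Integrate \eqref{eq:resp} against $f_m$, along the segment from $\bar a$ to $\bar a+B$. By \eqref{eq:norm} and \eqref{eq:gain},
\[
\cF(f_m,\bar a+B)-\cF(f_m,\bar a)=h_m^d(s-h_m)_++O\bigl(h_m^ds^2\mathbf 1_{\{s\ge h_m/2\}}+M_m\,sB(s)\bigr).
\]
The main terms add up to $B$. Summing over $m$ and using \eqref{eq:first}, \eqref{eq:reg} and \eqref{eq:B}, we find $\Psi(0)=O(s^{d+2})$. Since $\widetilde B(s)\ge c\rho^{d+1/2}s^{d+3/2}$,
\[
\|\Psi(0)\|_*\le C_\rho S^{1/2}.
\]

Next let $\varepsilon:=\|b_1-b_0\|_*$, so that $|b_1-b_0|\le\varepsilon\widetilde B$. Integrate \eqref{eq:resp} along the segment from $\bar a+B+b_0$ to $\bar a+B+b_1$. By \eqref{eq:ell} and \eqref{eq:gain}, the $m$-th packet contributes to $|\Psi(b_1)-\Psi(b_0)|(s)$ at most
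\[
C\varepsilon\rho^{1/2}h_m^{d+1/2}\bigl((s-h_m)_++s^2\mathbf 1_{\{s\ge h_m/2\}}\bigr)+C\varepsilon M_m\,s\widetilde B(s).
\]
Summing over $m$ and adding \eqref{eq:reg} gives
\[
|\Psi(b_1)-\Psi(b_0)|(s)\le C\varepsilon\bigl(\rho^{1/2}\widetilde B(s)+s^{d+5/2}+s\widetilde B(s)\bigr)\le(C\rho^{1/2}+C_\rho S)\,\varepsilon\,\widetilde B(s).
\]
Choose $\rho$ with $C\rho^{1/2}\le\frac14$, and then $S$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}
Property (1) and the density of the data were established in Section~\ref{subsec:datum}.

By Lemma~\ref{lem:contr}, the map $\Psi$ has a fixed point $b$ with $\|b\|_*\le1$. Together with \eqref{eq:first}, this gives two solutions of $a=\cF(f_0,a)$, namely
\[
a^0:=\bar a,\qquad a^1:=\bar a+B+b .
\]
They satisfy $a^1-a^0\ge B-\widetilde B\ge(1-S^{1/2})B>0$ on $(0,S]$. By Lemma~\ref{lem:time}(a), they come from solutions $A^0,A^1$ of \eqref{eq:fp}, both defined at least up to time $T_0:=S/2$. A history determines the corresponding function $a$, so $A^0$ and $A^1$ differ on every interval $[0,T]$. Extend them to all times and apply (K3). This proves (2).

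For (3), fix $i\in\{0,1\}$ and $l\ge1$, and modify $f_0$ in three steps.
\begin{itemize}
\item[--] Remove the packets $f_m$ with $m>l$.
\item[--] Add a beam at $r^-$, associated with $a^i$ (extended by a constant beyond $S$), whose profile is $-\sum_{m>l}\Pi(f_m,a^i)$. This profile is nonnegative, because $E_n<0$ near $r_*$. It tends to zero uniformly as $l\to\infty$, by \eqref{eq:holder}.
\item[--] Readjust $(c_1,c_2,c_3)$ so that the mass, current and energy are unchanged.
\end{itemize}
For large $l$ we obtain bounded densities $f^{i,l}\in\cX$ with compact support, and $\|f^{i,l}-f_0\|\to0$. The pressure along $a^i$ has not changed, so Lemma~\ref{lem:time}(b) gives $\cF(f^{i,l},a^i)=a^i$. Thus $A^i\in\Sigma_{T_0}(f^{i,l})$.

Only finitely many packets remain. By Lemma~\ref{lem:itin}, the support of this solution stays at positive distance from the grazing states. Theorem~\ref{thm:crit}(a) then shows that $\Sigma_{T_0}(f^{i,l})=\{A^i\}$. By (K4), for each $l$ there are admissible configurations with $\delta_{N,0}\rightharpoonup f^{i,l}\,dz$ and $A_N\to A^i$ uniformly on $[0,T_0]$.

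The narrow topology is metrisable. Letting $l=l(N)$ tend to infinity slowly enough, we obtain admissible configurations with $\delta_{N,0}\rightharpoonup\mu_0$ and $A_N\to A^i$. By (K4), $\delta_{N,t}\rightharpoonup\mu^i_t$ for all $t\in[0,T_0]$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:cut}(2)]
Carry out the construction on a disc of largest radius, with $\hat f$ even in $v$ and supported in $\{|v|>c_*\}$. This is possible because $c_*<1$. Then $j=0$, and \eqref{eq:jr} gives $\Et(r_*)=0$. So $E_n(r_*)=-|E_0|$, and $z_*$ has speed $c_*$. Take the functions $\omega_\pm$ supported in $\{|w|>c_*\}$. All the speeds in $\supp f_0$ are then at least $c_*-O(S)$, which exceeds $c_0$ for small $S$.
\end{proof}

\begin{oss}
Propagation of chaos in the sense of Kac also fails for these data. Choose one of the two sequences in Theorem~\ref{thm:non}(3) by tossing a fair coin, and label the particles at random. The initial laws are $\mu_0$-chaotic. At any time $t\le T_0$ with $\mu^0_t\ne\mu^1_t$, the empirical measure converges in law to a limit which is not deterministic.
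\end{oss}

\section{Open problems}\label{sec:open}

\emph{Smooth data.} Our packets have amplitude about $h^k$ and oscillate on a scale of about $h^k$, up to fixed powers of $h$. This is why the construction reaches every H\"older exponent below one and stops there. We do not know whether all Lipschitz or all smooth densities with compact support are well posed. Maxwellian data are not covered by Theorem~\ref{thm:crit} either, since their support contains $\cG^0$.

\smallskip
\emph{Independent particles.} The configurations in Theorem~\ref{thm:non}(3) are specially prepared. If the particles are drawn independently from $\mu_0$ and then rescaled to unit energy, the packets should amplify the sampling noise. It remains open whether the empirical measure then selects one solution or stays random in the limit.

\smallskip
\emph{Tails.} Theorem~\ref{thm:gen} needs neither finite horizon nor decay beyond finite energy. The explicit criterion of Theorem~\ref{thm:crit}, for unbounded velocities, still uses both finite horizon and an exponential tail, through (K5). We do not know whether either is necessary.

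\begin{thebibliography}{99}

\bibitem{Bal} P. Ballard, \emph{The dynamics of discrete mechanical systems with perfect unilateral constraints}, Arch. Ration. Mech. Anal. \textbf{154} (2000), 199--274.

\bibitem{BCELM} F. Bonetto, E. A. Carlen, R. Esposito, J. L. Lebowitz and R. Marra, \emph{Propagation of chaos for a thermostated kinetic model}, J. Stat. Phys. \textbf{154} (2014), 265--285.

\bibitem{BDLR} F. Bonetto, D. Daems, J. L. Lebowitz and V. Ricci, \emph{Properties of stationary nonequilibrium states in the thermostatted periodic Lorentz gas: the multiparticle system}, Phys. Rev. E \textbf{65} (2002), 051204.

\bibitem{BH} W. Braun and K. Hepp, \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles}, Comm. Math. Phys. \textbf{56} (1977), 101--113.

\bibitem{CP} M. Carriero and E. Pascali, \emph{Uniqueness of the one-dimensional bounce problem as a generic property in $L^1([0,T];\bR)$}, Boll. Un. Mat. Ital. A (6) \textbf{1} (1982), 87--91.

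\bibitem{Ca} R. Castorrini, \emph{Mean-field limit and Vlasov equation for a Gaussian-thermostatted Lorentz gas}, arXiv:2610.27992 (2026).

\bibitem{DM} C. P. Dettmann and G. P. Morriss, \emph{Hamiltonian formulation of the Gaussian isokinetic thermostat}, Phys. Rev. E \textbf{54} (1996), 2495--2500.

\bibitem{Dob} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. \textbf{13} (1979), 115--123.

\bibitem{Guo} Y. Guo, \emph{Singular solutions of the Vlasov--Maxwell system on a half line}, Arch. Ration. Mech. Anal. \textbf{131} (1995), 241--304.

\bibitem{Hol} P. J. Holmes, \emph{The dynamics of repeated impacts with a sinusoidally vibrating table}, J. Sound Vibration \textbf{84} (1982), 173--189.

\bibitem{HWX} F. Huang, J. Wu and H. Xiong, \emph{Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system}, arXiv:2612.09784 (2026).

\bibitem{Mar} S. Mar\`o, \emph{Chaotic dynamics in an impact problem}, Ann. Henri Poincar\'e \textbf{16} (2015), 1633--1650.

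\bibitem{MS} R. B. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary value problems. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 593--617.

\bibitem{Orl} W. Orlicz, \emph{Zur Theorie der Differentialgleichung $y'=f(x,y)$}, Bull. Acad. Polon. Sci. S\'er. A (1932), 221--228.

\bibitem{SR} L. Saint-Raymond, \emph{Un r\'esultat g\'en\'erique d'unicit\'e pour les \'equations d'\'evolution}, Bull. Soc. Math. France \textbf{130} (2002), 87--99.

\bibitem{Sch} M. Schatzman, \emph{A class of nonlinear differential equations of second order in time}, Nonlinear Anal. \textbf{2} (1978), 355--373.

\bibitem{Tay} M. E. Taylor, \emph{Grazing rays and reflection of singularities of solutions to wave equations}, Comm. Pure Appl. Math. \textbf{29} (1976), 1--38.

\end{thebibliography}

\end{document}
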